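\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{claim*}{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\title{Cycle lengths in graphs of large treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph of treewidth $k\geq 2$ has cycles of $\Omega(k)$ different lengths, even if its edges are given arbitrary positive real lengths. The order of magnitude is optimal. It follows that an $\alpha$-expander on $n$ vertices which is not a tree has $\Omega(\alpha n)$ cycle lengths, as conjectured by Friedman and Krivelevich; here $\alpha$ may depend on $n$ in any way. Next, we obtain the same linear bound for even cycles when $k\geq 3$, for odd cycles in $2$-connected non-bipartite graphs, and for paths between any two given vertices of a $2$-connected graph. Lastly, we show that if a large $n$-vertex graph has treewidth $k\geq n^{0.9}$, then its cycle lengths contain an arithmetic progression with $\Omega(k)$ terms.
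\end{abstract}

\section{Introduction}

A graph that is hard to cut into small pieces should have cycles of many different lengths. One way to say that a graph is hard to cut is through expansion. Write $N_G(U)$ for the set of vertices outside $U$ that have a neighbor in $U$.

\begin{defn*}
For $0<\alpha\leq 1$, an $n$-vertex graph $G$ is an \emph{$\alpha$-expander} if $|N_G(U)|\geq\alpha|U|$ whenever $|U|\leq\lceil n/2\rceil$.
\end{defn*}

Let $L(G)$ denote the set of cycle lengths of $G$. Friedman and Krivelevich \cite{FK} proved that $\alpha$-expanders satisfy $|L(G)|=\Omega\left(\alpha^3n/\log(1/\alpha)\right)$, and conjectured that the correct bound is $\Omega(\alpha n)$. Nothing more can be true: for $\alpha\leq 1/2$ the graph $K_{\alpha n,(1-\alpha)n}$ is an $\alpha$-expander with $\alpha n-1$ cycle lengths. Residues of cycle lengths in expanders were later studied by Martinsson and Steiner \cite{MaS}, and much weaker expanders are central to the work of Liu and Montgomery \cite{LM} on cycle lengths in general graphs.

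Expansion is one of several hypotheses known to force many cycle lengths. Others are large minimum degree or chromatic number \cite{GHLM,Gy,MS}, and large girth together with a lower bound on the average degree \cite{SV}. Each of them forces large treewidth, which is the standard measure of how hard it is to cut an arbitrary graph.

\begin{defn*}
A \emph{tree decomposition} of $G$ assigns to each vertex of $G$ a non-empty subtree of a fixed tree, so that adjacent vertices receive intersecting subtrees. The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done with every node of the tree lying in at most $k+1$ of the subtrees.
\end{defn*}

Birmel\'e \cite{Bi} showed that a graph of treewidth $k\geq 2$ has a cycle of length greater than $k$. Less is known about the number of lengths. Birmel\'e, Bondy and Reed \cite{BBR} proved that such a graph contains a subdivision of a prism on $\Omega(\sqrt k)$ vertices when $k$ is large, and Gollin et al.\ \cite{GG} recently used this to find cycles of many lengths. An argument that uses only this prism cannot give more than $O(\sqrt k)$ lengths, and we are not aware of a better general bound. Does treewidth alone force linearly many cycle lengths?

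\subsection*{Our results}

Our main theorem says that it does. It applies to \emph{weighted} graphs, in which every edge has a positive real length, and the length of a path or a cycle is the sum of the lengths of its edges.

\begin{thm}
There is a constant $c>0$ such that every weighted graph $G$ containing a cycle satisfies $|L(G)|\geq c\cdot\tw(G)$.
\end{thm}

This is optimal up to the value of $c$, since for $n\geq 2k$ the graph $K_{k,n-k}$ has treewidth $k$ and $k-1$ cycle lengths. The conjecture of Friedman and Krivelevich is a special case, with no restriction on how $\alpha$ depends on $n$.

\begin{cor*}
There is a constant $c>0$ such that every $\alpha$-expander $G$ on $n$ vertices containing a cycle satisfies $|L(G)|\geq c\alpha n$.
\end{cor*}

For another application, recall that a graph of average degree $d\geq 3$ and girth $g$ has treewidth $\Omega\left((d-1)^{\lfloor (g-1)/2\rfloor}/g\right)$ \cite{CS}. By Theorem 1 the same bound holds for the number of its cycle lengths, under any weighting. For fixed $g$ and unit weights this is the conjecture of Erd\H{o}s proved by Sudakov and Verstra\"ete \cite{SV}.

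Gy\'arf\'as \cite{Gy} and Mih\'ok and Schiermeyer \cite{MS} bounded the chromatic number linearly in terms of the number of odd and of even cycle lengths, respectively. Our second theorem gives such bounds for treewidth, which is at least the chromatic number minus one and can be arbitrarily larger.

\begin{thm}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Any two distinct vertices of a $2$-connected weighted graph $G$ are joined by paths of at least $c\cdot\tw(G)$ different lengths.
\item[(ii)] Every graph $G$ with $\tw(G)\geq 3$ has at least $c\cdot\tw(G)$ even cycle lengths.
\item[(iii)] Every $2$-connected non-bipartite graph $G$ has at least $c\cdot\tw(G)$ odd cycle lengths.
\end{enumerate}
\end{thm}

When the treewidth is not much smaller than the number of vertices, the lengths we find can be taken to be equally spaced.

\begin{thm}
There are constants $c>0$ and $n_0$ such that for every graph $G$ on $n\geq n_0$ vertices with $\tw(G)\geq n^{0.9}$, the set $L(G)$ contains an arithmetic progression with at least $c\cdot\tw(G)$ terms.
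\end{thm}

The proofs rest on a statement that does not mention treewidth: \emph{if a cycle and a path disjoint from it are joined by $t$ disjoint paths, then their union has $\Omega(t)$ cycle lengths.} We first prove the weaker fact that there are $\Omega(t)$ \emph{differences} of lengths. We then find a scale $s\leq t^{3/4}$ at which a cycle can be rerouted in $\Omega(t/s)$ disjoint places, each offering a choice of $\Omega(s)$ differences. Making these choices greedily produces $\Omega(t)$ lengths.

Several ingredients come from earlier work. Chains of independent reroutings are used in \cite{LM,MaS}. Buci\'c, Gishboliner and Sudakov \cite{BGS} used crossing chords and pairs of paths joined by many edges to find cycle lengths in Hamiltonian graphs. The passage from treewidth to two linked subgraphs follows \cite{BBR}; see also \cite{GHOR}. The greedy growth of subset sums goes back to Erd\H{o}s and Heilbronn \cite{EH}, and Conlon, Fox and Pham \cite{CFP} combined it with the theorem of Lev that we use in Section~4.

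Theorem 1 and its corollary are proved in Section 2. Sections 3 and 4 contain the proofs of Theorems 2 and 3, and Section 5 discusses open questions.

\subsection*{Notation and terminology}

Graphs are finite and simple, and are unweighted unless we say otherwise. Disjoint means vertex-disjoint. The length of a path $P$ is $w(P)$, and $P[u,v]$ is its subpath between $u$ and $v$. An $X$--$Y$ path meets $X$ exactly in its first vertex and $Y$ exactly in its last vertex. An \emph{ear} of a subgraph $H$ is a path with two distinct ends in $H$ and no other vertex or edge in $H$. For a path $P$ in a weighted graph $H$ we write
\[
\Lambda_H(P)=\{w(P'):\ P'\text{ is a path in }H\text{ with the same ends as }P\}.
\]
For a finite non-empty set $A$ of reals, $\Delta(A)$ is the number of positive elements of $A-A$, and $\diam(A)=\max A-\min A$. We use the elementary inequality $|A+A'|\geq|A|+|A'|-1$. Applied to $A-A$ and $A'-A'$, it gives
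\begin{equation}\label{eq:add}
\Delta(A+A')\geq\Delta(A)+\Delta(A').
\end{equation}
Logarithms are binary. Implicit constants are absolute, and we make no attempt to optimize them.

\section{Number of cycle lengths is linear in the treewidth}

All graphs in this section are weighted. Most of the work takes place in the following structure.

\begin{defn*}
A \emph{ladder} consists of two disjoint paths $P$ and $Q$, its \emph{sides}, and a family of pairwise disjoint $P$--$Q$ paths, its \emph{rungs}. The order of the rungs along $P$ need not be related to their order along $Q$.
\end{defn*}

\subsection{Auxiliary results}

The first lemma converts a choice among many differences into many new lengths.

\begin{lem}\label{lem:grow}
Let $S$ be a finite non-empty set of reals and let $D$ be a set of $d\geq 1$ positive reals. Then some $\delta\in D$ satisfies $|S\cup(S+\delta)|\geq|S|+\frac12\min\{|S|,d\}$.
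\end{lem}

\begin{proof}
Let $r=\min\{|S|,d\}$. If $x$ is the $j$-th largest element of $S$, then $x+\delta\in S$ for at most $j-1$ values of $\delta\in D$. Hence
\[
\sum_{\delta\in D}|(S+\delta)\setminus S|\geq\sum_{j=1}^{r}(d-j+1)\geq\frac{rd}{2}.\qedhere
\]
\end{proof}

The differences will come from two local configurations.

\begin{lem}\label{lem:local}
Let $P$ be a path in a graph $H$.
\begin{enumerate}
\item[(a)] If a vertex $y\notin V(P)$ is joined to $P$ by three $y$--$P$ paths that are disjoint apart from $y$, then $\Delta(\Lambda_H(P))\geq 1$.
\item[(b)] Let $R$ be an ear of $P$ with ends $u,v$, and let $X$ be a set of interior vertices of $P[u,v]$. Suppose that each $x\in X$ is an end of an ear $R_x$ of $P$ which is disjoint from $R$ and has its other end outside $P[u,v]$. Then at least $(|X|-2)/4$ positive numbers are differences of two elements of $\Lambda_{P\cup R\cup R_x}(P)$ for some $x\in X$.
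\end{enumerate}
\end{lem}

In (b) the ears $R_x$ may intersect one another, and nothing is assumed about their lengths.

\begin{proof}
(a) Let the three paths end at $x_1,x_2,x_3$, in this order along $P$, and let their lengths be $r_1,r_2,r_3$. Replacing $P[x_i,x_j]$ by the corresponding two paths changes the length of $P$ by $\delta_{ij}=r_i+r_j-w(P[x_i,x_j])$. Since $\delta_{12}+\delta_{23}-\delta_{13}=2r_2>0$, one of these changes is non-zero.

(b) Orient $P$ so that $u$ precedes $v$. The function $\varphi(x)=w(P[u,x])-w(P[x,v])$ is injective on $X$. Let $z$ be the other end of $R_x$, and suppose that $z$ comes after $v$. We can go from $u$ to $x$ directly along $P$, or we can follow $R$ to $v$ and then go back along $P$. Both routes can be preceded by the part of $P$ before $u$, and followed by $R_x$ and the part of $P$ after $z$. This gives two paths whose lengths differ by $|\varphi(x)-w(R)|$. If $z$ comes before $u$, the mirror image of this construction gives the difference $|\varphi(x)+w(R)|$. The value $0$ therefore arises for at most two vertices $x$, and each positive value for at most four.
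\end{proof}

We can now show that every ladder has linearly many differences. The edges $u_iv_i$ in the proof form a vine in the sense of Bondy and Locke \cite{BL}.

\begin{lem}\label{lem:diff}
If $H$ is a ladder with sides $P,Q$ and $t\geq 3$ rungs, then $\Delta(\Lambda_H(P))\geq t/200$.
\end{lem}

\begin{proof}
Put $d=\Delta(\Lambda_H(P))$. By Lemma \ref{lem:local}(a) we have $d\geq 1$. Let $f$ and $g$ be the first and the last rung along $Q$. Deleting their ends from $P$ leaves at most three subpaths, one of which meets $r\geq(t-2)/3$ rungs. Label these rungs $1,\dots,r$ in their order along $P$, and let $F$ be the auxiliary path on $\{1,\dots,r\}$ that lists them in their order along $Q$. Any two rungs $x,z$, together with the part of $Q$ between them, form an ear $R(x,z)$ of $P$.

Set $v_0=1$ and $I_0=\{1\}$. As long as $v_{i-1}<r$, choose an edge $u_iv_i$ of $F$ with $u_i\leq v_{i-1}$ and with $v_i$ as large as possible. Since $F$ is connected, $v_i>v_{i-1}$. Define the $i$-th \emph{layer} to be $I_i=\{v_{i-1}+1,\dots,v_i\}$. By the maximality of the $v_i$, every edge of $F$ lies inside a layer or joins two consecutive layers. In particular $u_i\in I_{i-1}$.

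Fix $i\geq 1$. Every $x\in I_i\setminus\{v_i\}$ satisfies $u_i<x<v_i$, and does not lie between $u_i$ and $v_i$ along $Q$. Thus one of $R(x,f)$ and $R(x,g)$ is disjoint from $R(u_i,v_i)$. Neither $f$ nor $g$ lies between $u_i$ and $v_i$ along $P$, so Lemma \ref{lem:local}(b) gives
\begin{equation}\label{eq:layer}
|I_i|\leq 4d+3.
\end{equation}

For most layers this argument can be carried out locally. Call $i\geq 1$ \emph{ordinary} if neither end of $F$ lies in $I_{i-1}\cup I_i$. All but at most four indices $i\geq1$ are ordinary. For an ordinary $i$ let
\[
W_i=I_{i-2}\cup I_{i-1}\cup I_i\cup I_{i+1},
\]
where undefined layers are empty. Let $P_i$ be the minimal subpath of $P$ meeting all rungs in $W_i$. Let $H_i$ be the union of $P_i$ and the ears $R(x,z)$ over all edges $xz$ of $F[W_i]$, and put $d_i=\Delta(\Lambda_{H_i}(P_i))$.

Starting from $x\in I_i\setminus\{v_i\}$, walk along $F$ away from the edge $u_iv_i$. As $i$ is ordinary, the walk leaves $I_{i-1}\cup I_i$. Let $z$ be its first vertex outside this set. Then $z\in W_i\setminus[u_i,v_i]$, and $R(x,z)$ lies in $H_i$ and is disjoint from $R(u_i,v_i)$. Lemma \ref{lem:local}(b) gives $|I_i|\leq 4d_i+3$. Also, $v_i$ has two neighbors in $F[W_i]$, so $d_i\geq 1$ by Lemma \ref{lem:local}(a). Hence $|I_i|\leq 7d_i$.

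For the ordinary indices in one residue class modulo $4$, the graphs $H_i$ are disjoint, and $H_i\cap P=P_i$. So $\Lambda_H(P)$ contains a translate of the sum of the corresponding sets $\Lambda_{H_i}(P_i)$, and by \eqref{eq:add} the corresponding $d_i$ add up to at most $d$. The ordinary layers thus contain at most $28d$ rungs in total. Using \eqref{eq:layer} for the other layers, we get
\[
r\leq 1+4(4d+3)+28d\leq 57d,
\]
and therefore $t\leq 3r+2\leq 200d$.
\end{proof}

Our main lemma will find many lengths for one of the two sides of a ladder, with no control over which. The next lemma shows that this costs only a constant factor.

\begin{lem}\label{lem:sym}
Let $H$ be a ladder with sides $P,Q$ and $t\geq 5$ rungs. Then $H$ contains a ladder $H'$ with sides $P',Q'$ and at least $(t-4)/9$ rungs, such that $\Lambda_H(P)$ contains both a translate of $\Lambda_{H'}(P')$ and a translate of $\Lambda_{H'}(Q')$.
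\end{lem}

\begin{proof}
Shorten the sides so that their ends lie on rungs; this only translates $\Lambda_H(P)$. Mark the rungs containing these four ends. The marked rungs cut each side into at most three segments. Hence some segment of $P$ and some segment of $Q$ are joined by at least $(t-4)/9$ unmarked rungs. Let $P'$ and $Q'$ be these segments with their end vertices removed, and let $H'$ be the resulting ladder. Since $P\cap H'=P'$, the set $\Lambda_H(P)$ contains a translate of $\Lambda_{H'}(P')$.

Now add an auxiliary edge $e$ joining the ends of $P$, and let $P^*$ be the path $(P+e)-V(P')$. Let $K$ be the union of $P^*$, $Q$ and the marked rungs. The ends of $P^*$ lie on two marked rungs, so $K$ has a cycle containing $P^*$ and at least two vertices of $Q$. Likewise $K$ has a cycle containing $Q$. The union of these cycles is $2$-connected, and any remaining marked rung is an ear of it. Thus $K$ is $2$-connected, and it has a cycle through $e$ and a vertex of $Q'$. This cycle contains all of $Q'$, whose vertices have degree $2$ in $K$. Deleting $e$ from it leaves a path $T$ between the ends of $P$ with $T\cap H'=Q'$. Hence $\Lambda_H(P)$ contains a translate of $\Lambda_{H'}(Q')$.
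\end{proof}

To find ladders we use brambles. A \emph{bramble} in $G$ is a family $\mathcal B$ of non-empty vertex sets such that the union of any two of them, equal or not, induces a connected subgraph. Its \emph{order} is the least size of a vertex set meeting every member. We need two known facts:
\begin{itemize}
\item the largest order of a bramble in $G$ is $\tw(G)+1$ (Seymour and Thomas \cite{ST});
\item for every bramble of order at least $3$ there is a cycle meeting all its members (Birmel\'e, Bondy and Reed \cite{BBR}).
\end{itemize}
For a vertex set or subgraph $S$, let $\ord(S)=\ord_{\mathcal B}(S)$ be the order of the bramble formed by the members of $\mathcal B$ that meet $S$. This function is monotone and subadditive, and $\ord(S)$ is at most the number of vertices of $S$.

\begin{lem}\label{lem:bramble}
Let $\mathcal B$ be a bramble in $G$, and let $t\geq 1$ and $t'\geq 3$ be integers.
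\begin{enumerate}
\item[(a)] If $\ord(S),\ord(T)\geq t$, then every set $X$ meeting all $S$--$T$ paths has $\ord(X)\geq t$. In particular, there are $t$ disjoint $S$--$T$ paths.
\item[(b)] If $\mathcal B$ has order at least $t+t'$, then there is a path $Q$ with $\ord(Q)=t$ such that the members of $\mathcal B$ disjoint from $Q$ form a bramble of order at least $t'$. Moreover, $G-V(Q)$ contains a cycle $Z$ meeting all these members, so that $\ord(Z)\geq t'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that a set $Y$ with $|Y|<t$ meets all members that meet $X$. Some member meeting $S$ avoids $Y$, and so does some member meeting $T$. Both then avoid $X$. Their union is connected, so it contains an $S$--$T$ path avoiding $X$, a contradiction. The last assertion follows from Menger's theorem.

(b) Take a cycle meeting all members, and grow a path along it one vertex at a time. Each step raises $\ord$ by at most one, so at some point we have a path $Q$ with $\ord(Q)=t$. The members avoiding $Q$ form a bramble in $G-V(Q)$, whose order is at least $t'$ by subadditivity. The second fact above provides $Z$.
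\end{proof}

\subsection{Statement and proof of the main lemma}

\begin{lem}\label{lem:main}
There are constants $c_0>0$ and $t_0$ such that the following holds. Let $H$ be a ladder with sides $P,Q$ and $t\geq t_0$ rungs. Then there are integers $h\geq t^{0.24}$ and $a\geq 3$ with $ha\geq c_0t$, and sets $A_1,\dots,A_h$ of at least $a$ reals each, such that $A_1+\dots+A_h$ is contained in $\Lambda_H(P)$ or in $\Lambda_H(Q)$. If all edge lengths are integers, the $A_i$ are sets of integers.
\end{lem}

\begin{proof}
Let $B=10^4$. We shall obtain $h=\Omega(t^{1/4}/\log t)$, so we can afford to reduce $t$ by a constant factor. By deleting rungs we may therefore assume that $t=B^{4q}$ for a large integer $q$.

\medskip\noindent\emph{Choosing a scale.}
For $0\leq j\leq 4q$, list the rungs in their order along $P$ and cut the list into \emph{$P$-blocks of level $j$}, each consisting of $B^j$ consecutive rungs. Define $Q$-blocks in the same way, using the order along $Q$. A block of level $j\geq1$ is the union of $B$ blocks of level $j-1$, its \emph{children}, which we number $1,\dots,B$ in order. A \emph{cell} of level $j$ is the intersection of a $P$-block and a $Q$-block of level $j$.

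Consider a rung $x$, and let $I$ and $J$ be its $P$-block and its $Q$-block of level $j$. Call $x$ \emph{$P$-rich} at level $j$ if the cell $I\cap J$ meets at least one child of $I$ before the child containing $x$, and at least two children after it. Define \emph{$Q$-rich} symmetrically, and call $x$ \emph{rich} if it is $P$-rich or $Q$-rich. The rungs of $I\cap J$ that are not $P$-rich lie in at most three children of $I$: the first and the last two of those that meet the cell. Hence the rungs of $I\cap J$ that are not rich lie in at most $9$ cells of level $j-1$.

Let us count the rungs that are rich at no more than $q/2$ of the levels $4,\dots,3q$. Such a rung is determined by the following data:
\begin{itemize}
\item the set of these levels at which it is rich (at most $2^{3q}$ options);
\item its cell of level $3q$ (at most $B^{2q}$ options);
\item for $j=3q,\dots,4$ in turn, its cell of level $j-1$ (at most $B^2$ options if it is rich at level $j$, and at most $9$ otherwise);
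\item its position in its cell of level $3$ (at most $B^3$ options).
\end{itemize}
For large $q$ the number of these rungs is therefore at most
\[
2^{3q}\cdot B^{2q}\cdot B^{q}\,9^{3q}\cdot B^3=B^3\left(\frac{5832}{B}\right)^q t\leq\frac t2.
\]
By averaging, there is a level $j\in[4,3q]$ at which at least $t/12$ rungs are rich. Exchanging $P$ and $Q$ if necessary, we may assume that at least $t/24$ rungs are $P$-rich at level $j$. From now on, blocks and cells are of level $j$. Put
\[
s=B^j,\qquad \eta=\frac{1}{24B^2},\qquad d=\left\lceil\frac{\eta s}{800}\right\rceil,\qquad m=\left\lfloor\frac{\eta t}{6s}\right\rfloor.
\]
As $B^4\leq s\leq t^{3/4}$, we have $\eta s>10^6$, $m=\Omega(t^{1/4})$ and $md=\Omega(t)$. By the pigeonhole principle there are indices $1\leq i_1<i_2\leq B$ and a set $\mathcal R$ of at least $\eta t$ rungs with the following property.
\begin{itemize}
\item[$(*)$] Each $x\in\mathcal R$ lies in child $i_1$ of its $P$-block. Its cell meets a child before child $i_1$, meets child $i_2$, and meets a child after child $i_2$.
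\end{itemize}

\medskip\noindent\emph{Finding switches.}
For a $P$-block $I$, let $P_I$ be the minimal subpath of $P$ meeting all rungs of $I$. Define $Q_J$ similarly for a $Q$-block $J$. A \emph{switch} is a pair of paths of different lengths between the ends of some $P_I$, both contained in the union of $P_I$, $Q_J$, $Q_{J'}$ and the rungs of $I\cap(J\cup J')$, for some $Q$-blocks $J,J'$, possibly equal. We say that the switch \emph{uses} $I$, $J$ and $J'$. Its \emph{gain} is the positive difference of its two lengths. Switches that use no common block are disjoint.

\begin{claim*}
Suppose that at most $m$ of the $P$-blocks and at most $2m$ of the $Q$-blocks are forbidden. Then there are $d$ switches with distinct gains, none of which uses a forbidden block.
\end{claim*}

The forbidden blocks contain at most $3ms\leq\eta t/2$ rungs. There are $t/s$ $P$-blocks, so some $P$-block $I$ contains a set $X\subseteq\mathcal R$ of at least $\eta s/2$ rungs lying in no forbidden block. Pick a rung of $X$, and let $J$ be its $Q$-block.

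If $|I\cap J|\geq\eta s/4$, apply Lemma \ref{lem:diff} to the ladder with sides $P_I,Q_J$ and rungs $I\cap J$. It gives at least $\eta s/800$ distinct gains, as required.

Otherwise $|X\setminus J|\geq\eta s/4$. By $(*)$, the cell $I\cap J$ contains a rung $u$ in a child of $I$ before child $i_1$, and a rung $v$ in child $i_2$. These two rungs and a subpath of $Q_J$ form an ear $R$ of $P_I$. Now let $x\in X\setminus J$, and let $J'$ be its $Q$-block. By $(*)$, the rung $x$ lies between $u$ and $v$ along $P$, and $I\cap J'$ contains a rung $z$ that comes after $v$. The rungs $x,z$ and a subpath of $Q_{J'}$ form an ear $R_x$ of $P_I$, which is disjoint from $R$ because $J'\neq J$. Lemma \ref{lem:local}(b) gives at least $(\eta s/4-2)/4\geq\eta s/800$ distinct gains. This proves the claim.

\medskip\noindent\emph{Selecting switches greedily.}
Let $r=2\lceil 2\log t\rceil$ and $h=\lfloor m/r\rfloor$. We select $h$ groups of $r$ switches, one switch at a time, and after each selection we forbid the blocks used by the selected switch. Since $hr\leq m$, the claim applies at every step.

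At a given step, let $S$ be the set of subset sums of the gains already selected in the current group; at the start of a group $S=\{0\}$. Among the $d$ switches offered by the claim, select one whose gain $\delta$ satisfies the conclusion of Lemma \ref{lem:grow}. The new set of subset sums is $S\cup(S+\delta)$. While $|S|<d$, each step multiplies $|S|$ by at least $3/2$. Since $(3/2)^{r/2}\geq t\geq d$, we have $|S|\geq d$ after $r/2$ steps. Each of the remaining $r/2$ steps adds at least $d/2$ elements. So the set $A_i$ of subset sums of the $i$-th group has at least $a=\lceil rd/4\rceil\geq 3$ elements.

The selected switches are pairwise disjoint, and each meets $P$ only inside its own subpath $P_I$. We may therefore replace each of these subpaths, independently, by either path of its switch. Let $\ell$ be the length obtained by always taking the shorter one. Then $\ell+A_1+\dots+A_h\subseteq\Lambda_H(P)$. Finally, $ha=\Omega(md)=\Omega(t)$ and $h=\Omega(t^{1/4}/\log t)$. Replacing $A_1$ by $\ell+A_1$ completes the proof.
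\end{proof}

\subsection{Proof of Theorem 1}

We first record what has been proved about ladders.

\begin{lem}\label{lem:ladder}
There is a constant $c_1>0$ such that every ladder $H$ with sides $P,Q$ and $t$ rungs satisfies $|\Lambda_H(P)|\geq c_1t$.
\end{lem}

\begin{proof}
For bounded $t$ it suffices that $\Lambda_H(P)$ is non-empty. For large $t$, apply Lemma \ref{lem:main} to the ladder $H'$ from Lemma \ref{lem:sym}. Then $\Lambda_H(P)$ contains a translate of $A_1+\dots+A_h$, which has more than $h(a-1)=\Omega(t)$ elements.
\end{proof}

\begin{customthm}{1}
There is a constant $c>0$ such that every weighted graph $G$ containing a cycle satisfies $|L(G)|\geq c\cdot\tw(G)$.
\end{customthm}

\begin{proof}
We may assume that $t=\lfloor(\tw(G)+1)/2\rfloor$ is at least $3$. Take a bramble of order $\tw(G)+1$. By Lemma \ref{lem:bramble} there are a cycle $Z$, a path $Q$ disjoint from it, and $t$ disjoint $Z$--$Q$ paths. Deleting an edge $e$ of $Z$ turns their union into a ladder $H$ with sides $P=Z-e$ and $Q$. The edge $e$ closes every path of $H$ between the ends of $P$ into a cycle, so
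\begin{equation}\label{eq:close}
w(e)+\Lambda_H(P)\subseteq L(G).
\end{equation}
Lemma \ref{lem:ladder} gives $|L(G)|\geq c_1t$.
\end{proof}

\begin{proof}[Proof of the Corollary]
It suffices to show that $\tw(G)+1\geq\alpha n/4$. There is a set $X$ of at most $\tw(G)+1$ vertices such that every component of $G-X$ has at most $n/2$ vertices \cite{RS}. If $|X|\geq n/4$ we are done. Otherwise some union $U$ of components has $n/4\leq|U|\leq n/2$: take a single component of this size if there is one, and if not, add components until the size reaches $n/4$. Then $|X|\geq|N_G(U)|\geq\alpha n/4$.
\end{proof}

\section{Endpoints and parity can be prescribed}

To prove Theorem 2 we place the ladder more carefully. We also need a version of Lemma \ref{lem:ladder} that preserves parity.

\begin{lem}\label{lem:parity}
Suppose that a cycle $Z$ and a path $Q$ in an unweighted graph $G$ are disjoint and are joined by $t$ disjoint paths. Then $G$ has $\Omega(t)$ cycle lengths of the same parity as the length of $Z$.
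\end{lem}

\begin{proof}
We may assume that $t$ is even and positive. Delete an edge of $Z$ to obtain a ladder with sides $P$ and $Q$. Split $P$ into disjoint subpaths $P_1,P_2$, and $Q$ into disjoint subpaths $Q_1,Q_2$, each meeting $t/2$ rungs. There are equally many rungs from $P_1$ to $Q_1$ and from $P_2$ to $Q_2$. After exchanging $Q_1$ and $Q_2$ if necessary, this number is at least $t/4$. We obtain disjoint ladders $H_1,H_2$, and Lemma \ref{lem:ladder} shows that the sets $D_i=\Lambda_{H_i}(P_i)-w(P_i)$ have $\Omega(t)$ elements. Both contain $0$, and $w(Z)+D_1+D_2\subseteq L(G)$.

If all elements of $D_1$ are even, we are done. Otherwise $D_1$ contains numbers of both parities, and adding a suitable one of them to $D_2$ produces at least $|D_2|/2$ even numbers.
\end{proof}

\begin{customthm}{2}
There is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Any two distinct vertices of a $2$-connected weighted graph $G$ are joined by paths of at least $c\cdot\tw(G)$ different lengths.
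\item[(ii)] Every graph $G$ with $\tw(G)\geq 3$ has at least $c\cdot\tw(G)$ even cycle lengths.
\item[(iii)] Every $2$-connected non-bipartite graph $G$ has at least $c\cdot\tw(G)$ odd cycle lengths.
\end{enumerate}
\end{customthm}

\begin{proof}
In each case there is at least one path or cycle of the required kind; in (ii) this is because $G$ contains a subdivision of $K_4$. So we may assume that $\tw(G)$ is large.

\medskip
(i) Let $x,y$ be the given vertices. As in the proof of Theorem 1, take a cycle $Z$ and a disjoint path $Q$ joined by $t=\Omega(\tw(G))$ rungs. Shorten $Q$ so that its ends lie on rungs. Call these two rungs \emph{outer} and the others \emph{inner}. The union $\Theta$ of $Z$, $Q$ and the outer rungs is $2$-connected.

By Menger's theorem there are two disjoint paths from $\{x,y\}$ to the union of $\Theta$ and the inner rungs, meeting this union only in their last vertices. Discard any inner rung that contains one of these last vertices. If a path ends in the interior of a discarded rung, extend it along that rung to $\Theta$, moving away from the other path if both end on the same rung. We now have disjoint paths from $x$ and $y$ to vertices $x',y'$ of $\Theta$. They meet $\Theta$ nowhere else, and they avoid the remaining inner rungs, of which there are at least $t-4$.

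The vertices $x',y'$ and the ends of the outer rungs cut $Z$ into at most four segments and $Q$ into at most three. Some segment $Z'$ of $Z$ and some segment $Q'$ of $Q$ have their interiors joined by at least $(t-4)/12$ of the remaining rungs. Take two disjoint paths in $\Theta$ from $\{x',y'\}$ to $Z$, and join their ends by either arc of $Z$. This gives two $x'$--$y'$ paths in $\Theta$ whose edge sets have symmetric difference $E(Z)$. Each of them either contains a given segment or avoids its interior.

Exactly one of these two paths contains $Z'$, while both or neither contain $Q'$. So one of them contains exactly one of $Z'$ and $Q'$. Extend it to an $x$--$y$ path $P$ using the paths found above. Then $P$ and the interior of the other segment are the sides of a ladder with at least $(t-4)/12$ rungs, and Lemma \ref{lem:ladder} applies.

\medskip
For (ii) and (iii), fix a bramble $\mathcal B$ of order $\tw(G)+1$ and put $t=\lfloor(\tw(G)+1)/5\rfloor$. Lemma \ref{lem:bramble}(b) gives a path $Q$ with $\ord_{\mathcal B}(Q)=t$ such that the members avoiding $Q$ form a bramble $\mathcal B'$ of order at least $4t$ in $G'=G-V(Q)$. Call a subgraph $S$ of $G'$ \emph{heavy} if $\ord_{\mathcal B'}(S)\geq t$. Then also $\ord_{\mathcal B}(S)\geq t$. By Lemmas \ref{lem:bramble}(a) and \ref{lem:parity}, a heavy cycle yields $\Omega(t)$ cycle lengths of its own parity.

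\medskip
(ii) By Lemma \ref{lem:bramble}(b), the graph $G'$ contains a cycle $Z$ and a disjoint path $T$ with $\ord_{\mathcal B'}(Z)\geq 2t$ and $\ord_{\mathcal B'}(T)=2t$. Let $D$ be the component of $G'-V(Z)$ containing $T$, and let $x_1,\dots,x_r$ be its neighbors on $Z$, in cyclic order. These vertices meet all $Z$--$T$ paths in $G'$, so $\ord_{\mathcal B'}(\{x_1,\dots,x_r\})\geq 2t$ by Lemma \ref{lem:bramble}(a).

Choose $i$ with $\ord_{\mathcal B'}(\{x_1,\dots,x_i\})=t$; note that $i\geq 2$. By subadditivity, both arcs of $Z$ between $x_1$ and $x_i$ are heavy. A third path between these vertices runs through $D$. Two of the three paths have the same parity, and their union is a heavy even cycle.

\medskip
(iii) Let $Z$ be a cycle in $G'$ meeting all members of $\mathcal B'$. We may assume that $Z$ is even. Let $K$ be the maximal $2$-connected subgraph of $G'$ containing $Z$.

Suppose first that $K$ has an odd cycle. Joining two vertices of $Z$ to this cycle by disjoint paths, we see that they are connected in $K$ by paths of both parities. One of these paths has the wrong parity with respect to the bipartition of $Z$. Cutting it at its vertices on $Z$, we find an ear of $Z$ with the wrong parity. This ear forms an odd cycle with each of the two arcs of $Z$ between its ends, and at least one of the arcs is heavy.

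Suppose now that $K$ is bipartite. Every path in $G'$ between two vertices of $K$ lies in $K$. Hence the intersections of the members of $\mathcal B'$ with $V(K)$ form a bramble in $K$, of order at least $4t$, and $\tw(K)\geq 4t-1$. Let $K^*$ be a maximal $2$-connected bipartite subgraph of $G$ containing $K$. Since $G$ is $2$-connected and $K^*\neq G$, there is an ear $R$ of $K^*$ in $G$. By maximality $K^*\cup R$ is not bipartite, so $R$ forms an odd cycle with every path in $K^*$ between its ends. By (i), these paths have $\Omega(t)$ different lengths.
\end{proof}

\section{A long progression of cycle lengths}

So far we have used only the size of the sumset in Lemma \ref{lem:main}. It also has many summands, and this forces arithmetic structure when the lengths are not too large. We use the following result of Lev \cite{Lev}.

\begin{customthm}{4.1}
Let $a\geq 3$, $b\geq 2$ and $r\geq 2\lceil(b-1)/(a-2)\rceil$ be integers. Let $S_1,\dots,S_r\subseteq\{0,\dots,b\}$ have at least $a$ elements each, and suppose that none of them lies in an arithmetic progression with difference greater than $1$. Then $S_1+\dots+S_r$ contains $r(a-1)$ consecutive integers.
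\end{customthm}

\begin{lem}\label{lem:ap}
Let $a\geq 3$, $\rho\geq 1$ and $h\geq 300\rho^2$ be integers. If $A_1,\dots,A_h$ are sets of at least $a$ integers each and $\sum_i\diam(A_i)\leq\rho ha$, then $A_1+\dots+A_h$ contains an arithmetic progression with at least $ha/10$ terms.
\end{lem}

\begin{proof}
Translate the sets so that each has minimum $0$. It then suffices to find the progression in the sum of some of them. Let $g_i=\gcd(A_i)$, and put $p=\lfloor h/4\rfloor\geq h/5\geq 60\rho^2$. At least half of the sets have diameter at most $2\rho a$. Relabel so that $A_1,\dots,A_{2p}$ are among these and $g_1\leq\dots\leq g_{2p}$. Since $g_i(a-1)\leq\diam(A_i)$, we have $g_i\leq 3\rho$ for $i\leq 2p$.

Some value $g$ occurs at least $20\rho$ times among $g_1,\dots,g_p$. Divide the corresponding sets by $g$ and apply Theorem 4.1 with $b=2\rho a$; this is allowed because $(b-1)/(a-2)\leq 6\rho$. It follows that their sum contains a progression with difference $g$ and at least $20\rho(a-1)\geq 2\rho a$ terms.

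We lengthen this progression using $A_{p+1},\dots,A_{2p}$, whose diameters lie between $g(a-1)$ and $2\rho a$. Among any $g$ integers, some non-empty subfamily has sum divisible by $g$. So all but fewer than $g$ of these sets can be split into groups of size at most $g$, in each of which the sum $\sigma$ of the diameters is divisible by $g$. The sum of the sets in such a group contains $0$ and $\sigma$, and $\sigma/g\leq 2\rho a$. Adding it to the current progression therefore produces a progression with difference $g$ and $\sigma/g$ more terms. After all groups have been added, there are at least $(p-g)(a-1)\geq ha/10$ terms.
\end{proof}

\begin{customthm}{3}
There are constants $c>0$ and $n_0$ such that for every graph $G$ on $n\geq n_0$ vertices with $\tw(G)\geq n^{0.9}$, the set $L(G)$ contains an arithmetic progression with at least $c\cdot\tw(G)$ terms.
\end{customthm}

\begin{proof}
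Let $k=\tw(G)$. By \eqref{eq:close} and Lemmas \ref{lem:sym} and \ref{lem:main}, the set $L(G)$ contains a translate of a sum $A_1+\dots+A_h$ of integer sets of size at least $a\geq 3$, where $ha=\Omega(k)$ and $h=\Omega(k^{0.24})$. No cycle is longer than $n$, so $\sum_i\diam(A_i)\leq n$. Put $\rho=\lceil n/(ha)\rceil$. Then $\rho=O(n/k)=O(k^{1/9})$. Since $2/9<0.24$, we have $h\geq 300\rho^2$ for large $n$, and Lemma \ref{lem:ap} completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that the least possible number of cycle lengths in a graph of treewidth $k$ is $\Theta(k)$. In particular, the correct dependence on $\alpha$ for $\alpha$-expanders is linear.

The constant our proof gives in Theorem 1 is very small. We know of no graph violating
\[
\tw(G)\leq|L(G)|+1,
\]
and both complete graphs and complete bipartite graphs attain equality. Does this inequality always hold? It would strengthen Birmel\'e's theorem \cite{Bi}, as a graph with $j\geq 1$ cycle lengths has a cycle of length at least $j+2$.

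In the proof of Theorem 1 it matters that one side of the ladder closes up into a cycle, since a ladder by itself may have sublinearly many cycle lengths. The following example adapts a sum-difference construction used for trees in \cite{DKMMZ}. Let $A$ be the set of numbers with $r$ base-$7$ digits, all from $\{0,1,3\}$, so that $|A-A|=7^r$ and $|A+A|=6^r$. List the differences in increasing order as $a_j-b_j$ with $a_j,b_j\in A$. Attach the $j$-th rung at position $a_j-b_j$ on both sides, and give it length $2(a_j+b_j)+1$. Every cycle uses exactly two rungs $i<j$, and has length $4(a_j+b_i)+2$. Thus this ladder has $7^r$ rungs and at most $6^r$ cycle lengths.

The exponent $0.9$ in Theorem 3 reflects our choice of parameters. Is it true that, for every fixed $\varepsilon>0$, the cycle lengths of every $n$-vertex graph of treewidth $k\geq n^{\varepsilon}$ contain an arithmetic progression with $\Omega_\varepsilon(k)$ terms?

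\end{document}
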